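\documentclass[10pt, notitlepage]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage,indentfirst,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{question}{Question}

\title{Totally geodesic state surfaces and right-angled links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gan and Kaplan-Kelly showed that an alternating diagram on a closed orientable surface has two totally geodesic checkerboard surfaces exactly when it is right-angled generalized completely realizable (RGCR). We remove the assumption that the diagram is alternating, and we allow any two state surfaces in place of the checkerboard surfaces. In particular, no hyperbolic knot in $S^3$ has a diagram with two totally geodesic checkerboard surfaces, which answers a question of Adams. We then replace the known upper bound on the number of RGCR links of genus $g$ by an asymptotic formula, and show that there are RGCR knots in every genus $g\geq 2$, numbering $g^{2g}e^{O(g)}$.
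\end{abstract}

\section{Introduction}

A link diagram carries many spanning surfaces. The most familiar are its two checkerboard surfaces and the surface produced by Seifert's algorithm. All three are state surfaces, built by smoothing the crossings and capping off the resulting circles \cite{Ozawa, AK}. Futer, Kalfagianni, and Purcell showed that large families of state surfaces in hyperbolic link complements are quasifuchsian \cite{FKP}. Totally geodesic ones are much harder to find. Adams and Schoenfeld gave diagrams with one totally geodesic checkerboard surface, among them the balanced pretzel diagrams \cite{AS}. In this paper we determine when a diagram has two totally geodesic state surfaces.

For the checkerboard surfaces of an alternating diagram, the answer is known. Champanerkar, Kofman, and Purcell found two families of examples in the thickened torus \cite{CKP}. Gan proved that there are only three examples in $S^3$ \cite{Gan}, and Kaplan-Kelly characterized the examples in thickened surfaces of positive genus \cite{KK}. Futer and Kaplan-Kelly later sorted these links by arithmeticity and commensurability \cite{FK}. All of this work starts from an alternating diagram and its checkerboard polyhedra.

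Throughout, $F$ is a closed, connected, oriented surface of genus $g\geq 0$, $I=[-1,1]$, and $L$ is a link in the interior of $F\times I$ with diagram $\pi(L)$ on $F\times\{0\}$. We form $M$ from $(F\times I)\setminus L$ by capping the boundary with balls if $g=0$, deleting the boundary if $g=1$, and keeping it if $g\geq 2$. The link is \emph{hyperbolic} if $M$ has a complete finite-volume hyperbolic metric with totally geodesic boundary. We call a spanning surface \emph{totally geodesic} if it is isotopic in $M$ to an embedded totally geodesic surface.

\begin{defn}
A diagram is \emph{cellular} if its faces are disks. It is \emph{weakly prime} if every disk in $F$ whose boundary crosses the diagram exactly twice meets the diagram in a single embedded arc; for $g=0$ we ask this of the disk or its complement. A \emph{kink} is an edge of the diagram that is a null-homotopic loop in $F$.
\end{defn}

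\begin{defn}
A \emph{state} is a choice of smoothing at each crossing. It turns $\pi(L)$ into disjoint \emph{state circles}. A \emph{cap} is a compact surface without closed components, properly embedded in $F\times(-1,0]$, whose boundary is the union of the state circles. Attaching a half-twisted band to a cap at every crossing gives a \emph{state surface}. If we instead cap the circles by disjoint disks, each lying either above or below $F\times\{0\}$, we get a \emph{layered state surface}.
\end{defn}

When $g=0$ and the cap consists of disks, our state surfaces are those of \cite{FKP}. We allow other caps because state circles may be essential in $F$.

\begin{defn}
A cellular, weakly prime, alternating diagram is \emph{right-angled generalized completely realizable} (RGCR) if its two checkerboard polyhedra $P^+$ and $P^-$ can be realized with right dihedral angles so that gluing their faces by rotations gives the hyperbolic structure on $M$. For $g\geq 1$ these are the generalized polyhedra of \cite{KK}. A link is RGCR if it has an RGCR diagram.
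\end{defn}

The result that we strengthen, and will also use, is the following.

\begin{theorem}[Gan \cite{Gan} for $g=0$; Kaplan-Kelly \cite{KK} for $g\geq 1$]\label{known}
Let $L$ be a hyperbolic link with a cellular, weakly prime, alternating diagram without kinks. The diagram is RGCR if and only if both checkerboard surfaces are totally geodesic, and if and only if faces of the same color all have the same number of sides. For $g=0$ this happens only for the $1$-skeleta of the octahedron, the cuboctahedron, and the icosidodecahedron.
\end{theorem}

Our main theorem applies to every diagram without kinks, and to every pair of its state surfaces.

\begin{theorem}\label{main}
Let $L$ be a hyperbolic link in $F\times I$, and let $\pi(L)$ be any diagram of $L$ without kinks. Then the following are equivalent:
\begin{enumerate}
\item $\pi(L)$ has two non-isotopic totally geodesic state surfaces.
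\item $\pi(L)$ is checkerboard colorable and both checkerboard surfaces are totally geodesic.
\item $\pi(L)$ is alternating and, for some $m,n\geq 3$, the faces around every crossing are polygons in the pattern $[m,n,m,n]$.
\item $\pi(L)$ is RGCR.
\end{enumerate}
When these hold, the checkerboard surfaces are the only totally geodesic state surfaces of $\pi(L)$.
\end{theorem}

The pretzel examples show that one surface is not enough in (1). For knots, the disks may also be placed on either side of the diagram. We do not know whether the same is true for links.

\begin{theorem}\label{layered}
Suppose a diagram without kinks of a hyperbolic knot in $F\times I$ has two non-isotopic totally geodesic layered state surfaces. Then the diagram is RGCR and these are its checkerboard surfaces.
\end{theorem}

After stating the alternating case as an open problem, Gan records a more general question.

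\begin{question}[Adams \cite{Adams}; see {\cite[Section 1]{Gan}}]
Is there a knot in $S^3$ with a projection, alternating or not, whose two checkerboard surfaces are totally geodesic?
\end{question}

Corollary \ref{sphere} shows that there is none.

We then count RGCR links. Two links are \emph{equivalent} if they are related by an orientation-preserving homeomorphism of $F\times I$ that preserves each boundary component. Let $R(g)$ be the number of equivalence classes of RGCR links in genus $g\geq 2$. Kaplan-Kelly bounded the number of RGCR links by $\big(\frac{310g^2}{9}-\frac{101g}{3}+4\big)(84g-83)!$, which is $g^{(84+o(1))g}$ \cite{KK}. We find the exact asymptotics.

\begin{theorem}\label{count}
As $g\to\infty$,
$$R(g)=\frac{1+O(1/g)}{\pi\sqrt{42}\,(g-1)}\left(\frac{84(g-1)}{e}\right)^{2g-2}.$$
The proportion of these links that do not come from the $[3,7,3,7]$ tiling is at most $(4/7)^{2g}e^{O(\sqrt g)}$.
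\end{theorem}

Kaplan-Kelly also constructed an RGCR knot in genus $2$. Up to an exponential factor, such knots are as numerous as RGCR links.

\begin{theorem}\label{knots}
There is an RGCR knot in every genus $g\geq 2$. The number of inequivalent RGCR knots in genus $g$ is $g^{2g}e^{O(g)}$.
\end{theorem}

\subsection{Organization}
Section 2 computes how a state surface twists along each edge of the diagram. In Section 3 we compare this twisting with the cusp geometry of two totally geodesic state surfaces, and deduce that the diagram alternates. Section 4 proves Theorems \ref{main} and \ref{layered}. In Section 5 we identify RGCR links with maps on $F$ and prove Theorems \ref{count} and \ref{knots}.

\section{State Surfaces}

In Sections 2 through 4, $L$ is hyperbolic. Its diagram is then cellular. Indeed, a face that is not a disk contains a simple closed curve bounding no disk in that face, and this curve yields an essential vertical annulus or an essential sphere in $M$. Since $L$ is not the unknot, $\pi(L)$ is a connected $4$-valent graph, and every state surface is connected. We assume that there are no kinks unless we say otherwise.

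Let $S$ be a state surface or a layered state surface. Each band of $S$ contains the \emph{crossing arc}, which runs vertically from the overstrand to the understrand. Cutting $S$ along the crossing arcs recovers the components of the cap, which we call \emph{pieces}. Each edge of $\pi(L)$ lies along one piece. A piece is a \emph{bigon} if it is a disk whose state circle has two edges.

Every crossing arc is essential in $S$. Otherwise an outermost inessential arc would cut off a disk piece with one edge, and that edge would be a kink.

Each edge has two ends, and each end is an \emph{over end} or an \emph{under end}. An edge is \emph{alternating} if it has one of each. At a crossing, a state circle always passes between an over end and an under end.

Let $K$ be a component of $L$ and let $T_K$ be the boundary of a tubular neighborhood of $K$. The endpoints of the crossing arcs cut the longitude $S\cap T_K$ into arcs, one for each edge $e$ of $K$. Let $\theta_e(S)\in\frac12\mathbb Z$ be the number of right-handed turns that the arc for $e$ makes around $K$, relative to the vertical framing. This does not depend on an orientation of $K$.

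\begin{lemma}\label{twist}
We can label the two smoothings $+1$ and $-1$ so that the following holds for a surface $S$ with state $\sigma$. If the piece along $e$ lies below $F\times\{0\}$, then $\theta_e(S)=\frac12\sum\sigma(c)$, summed over the crossings $c$ at the under ends of $e$. If it lies above, the same holds with over ends.
\end{lemma}

\begin{proof}
Suppose the piece lies below, so that along the middle of $e$ it leaves $L$ straight downward. A crossing arc leaves the overstrand downward and the understrand upward. Thus $S$ does not turn at an over end. At an under end it makes a half turn, passing the side of $e$ toward which the state circle turns. Changing the smoothing changes this side and so reverses the half turn. Label a smoothing $+1$ if the half turn is right-handed. The two under ends at a crossing give the same label, because rotation by $\pi$ about the crossing arc exchanges them and preserves the smoothing.

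A rotation by $\pi$ about a horizontal axis bisecting the strands preserves the crossing and its smoothing, while exchanging over with under and above with below. This gives the second statement.
\end{proof}

The labels are Kauffman's $A$ and $B$ in some order. In an alternating diagram, the circles of the two constant states are the boundaries of the shaded faces and of the white faces.

Now let $S$ and $S'$ be two such surfaces, with states $\sigma$ and $\sigma'$. Put
$$k_e=\theta_e(S)-\theta_e(S'),\qquad k_K=\sum_{e\subset K}k_e,\qquad \delta(c)=\frac{\sigma(c)-\sigma'(c)}{2}.$$
The two arcs on $T_K$ along $e$ have the same endpoints and differ by $k_e$ meridians. For state surfaces, Lemma \ref{twist} gives
\begin{equation}\label{under}
k_e=\sum_{\text{under ends of }e}\delta(c).
\end{equation}
For layered state surfaces, each of the two arcs of a smoothing contributes exactly one half turn, so
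\begin{equation}\label{total}
\sum_e k_e=2\sum_c\delta(c).
\end{equation}

\section{Totally Geodesic State Surfaces}

In this section $S$ and $S'$ are totally geodesic, with geodesic representatives $S_*$ and $S'_*$. The three lemmas below hold for state surfaces and for layered state surfaces.

Since the crossing arcs are essential in $S$, they straighten to complete geodesics in $S_*$, any two of which are disjoint or equal. Bigons collapse, and the other disk pieces become convex ideal polygons. The geodesic for a crossing depends only on the proper homotopy class of the crossing arc in $M$. Hence it lies in \emph{both} $S_*$ and $S'_*$.

The vectors $u_e$ in the next proof are a version of the edge labels of Thistlethwaite and Tsvietkova \cite{TT}. For alternating diagrams, the argument recovers the tiling of the cusp by congruent parallelograms used in \cite{Gan, KK}.

\begin{lemma}\label{translate}
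For each component $K$ there are numbers $t_e\geq 0$, indexed by the edges of $K$ and summing to $1$, such that $k_e=t_ek_K$. We have $t_e=0$ if and only if the piece of $S$ along $e$ is a bigon, and the same holds for $S'$. If $k_K=0$ for some $K$, then $S_*=S'_*$.
\end{lemma}

\begin{proof}
Orient $K$ and place a lift of its cusp at $\infty$ in the upper half-space. Let $\mu,\lambda,\lambda'\in\mathbb C$ be the translations given by the right-handed meridian and by the longitudes $S\cap T_K$ and $S'\cap T_K$. Follow a lift of $S\cap T_K$. The lifted crossing arcs that it meets run from $\infty$ to a sequence of points of $\mathbb C$. Let $u_e$ be the difference between the consecutive points at the two ends of $e$, and define $u'_e$ in the same way from $S'$. Then
$$\sum_{e\subset K}u_e=\lambda,\qquad \sum_{e\subset K}u'_e=\lambda',\qquad u_e-u'_e=k_e\mu,\qquad \lambda-\lambda'=k_K\mu.$$

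The corresponding lift of $S_*$ is a vertical plane parallel to $\lambda$, and it contains the straightened arcs in order. So $u_e=t_e\lambda$, where $t_e\geq 0$ and $\sum t_e=1$. Moreover $t_e=0$ exactly when the two lifted arcs are parallel in the lift of $S$, that is, when the piece between them is a bigon. Likewise $u'_e=t'_e\lambda'$. Therefore
$$k_e\mu=t_e\lambda-t'_e\lambda'=(t_e-t'_e)\lambda+t'_ek_K\mu.$$
Since $\lambda$ and $\mu$ are independent over $\mathbb R$, we get $t_e=t'_e$ and $k_e=t_ek_K$.

If $k_K=0$, then $\lambda=\lambda'$. The lifts of $S_*$ and $S'_*$ through a common vertical geodesic are then the same plane. Both surfaces are connected, so they coincide.
\end{proof}

The next lemma is a form of the parity rule for arcs of intersection between two surfaces. The same rule is used in the characterizations of alternating links by Greene \cite{Greene} and Howie \cite{Howie}.

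\begin{lemma}\label{parity}
If $S$ and $S'$ are isotopic, then $\sigma=\sigma'$. If they are not, let $c$ be a crossing between components $K_1$ and $K_2$, possibly equal. Then $k_{K_1}$ and $k_{K_2}$ are nonzero, and they have the same sign if and only if $\delta(c)\neq0$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the geodesic for $c$. Choose an over end and an under end at $c$ that are joined by the smoothing $\sigma(c)$, and orient the two strands to point away from $c$ along these ends. We use each orientation only at its own end of $\gamma$, which is allowed because $k_K$ does not depend on orientations.

With these choices, $\lambda$ points to the same side of $\gamma$ in $S_*$ at both ends. Let $\nu$ be the unit normal field to $\gamma$ in $S_*$ on that side. Let $\nu'$ be the unit normal field to $\gamma$ in $S'_*$ that points along $\lambda'$ at the overstrand. Both fields are parallel along $\gamma$. At the understrand, $\lambda'$ points along $\nu'$ if $\delta(c)=0$, and along $-\nu'$ otherwise.

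If the surfaces are isotopic, then $\lambda=\lambda'$ at both ends. This forces $\nu=\nu'$ and $\delta(c)=0$.

If they are not, every $k_K$ is nonzero by Lemma \ref{translate}. At either end of $\gamma$, let $\tau$ be the tangent to $\gamma$ pointing into the cusp. The frame $(\lambda,\mu,\tau)$ has the same orientation at both ends, and $\lambda'=\lambda-k_K\mu$. So, up to one overall sign, the sign of $k_K$ is the orientation of $(\lambda,\lambda',\tau)$. In passing from one end of $\gamma$ to the other, $\tau$ is reversed and the direction of $\lambda$ is kept. The direction of $\lambda'$ is reversed exactly when $\delta(c)\neq 0$.
\end{proof}

From now on $S$ and $S'$ are not isotopic. Let $Z$ be the set of edges with $k_e=0$. By Lemma \ref{translate}, $Z$ is the set of edges on bigons of $S$, and also the set of edges on bigons of $S'$. Since $\sum t_e=1$, not every edge is in $Z$.

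\begin{lemma}\label{spread}
If $\delta(c)\neq 0$ and one edge at $c$ is in $Z$, then all edges at $c$ are in $Z$.
\end{lemma}

\begin{proof}
If $e\in Z$, then the edges that follow $e$ along its $\sigma$-circle and its $\sigma'$-circle lie on bigons, so they are in $Z$. At $c$ the smoothings differ, so these edges occupy the two ends adjacent to the end of $e$. Repeating the argument with one of them reaches the fourth end.
\end{proof}

\begin{prop}\label{alternate}
Let $S$ and $S'$ be non-isotopic totally geodesic state surfaces. Then $\pi(L)$ is alternating, and $S$ and $S'$ are its checkerboard surfaces.
\end{prop}

\begin{proof}
We first show that every edge outside $Z$ is alternating. An edge with two over ends is in $Z$ by \eqref{under}. It therefore lies on a bigon of $S$, whose other edge has two under ends and is also in $Z$. Different edges with two over ends give different edges with two under ends. The diagram has equally many over ends and under ends, so it has equally many edges of these two kinds. Hence all edges of both kinds are in $Z$.

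Next suppose $\delta(c)=0$, and let $e$ have an under end at $c$. If $e$ were outside $Z$, it would be alternating, and \eqref{under} would give $k_e=\delta(c)=0$, a contradiction. So the edges at both under ends of $c$ are in $Z$. The edges at the over ends follow them along $\sigma$-circles, so they are in $Z$ too.

Together with Lemma \ref{spread}, this shows that at every crossing either all edges or no edges are in $Z$. The diagram is connected and some edge is outside $Z$, so $Z$ is empty. It follows that $\pi(L)$ is alternating and that $\delta$ never vanishes. By Lemma \ref{parity} and connectedness, all the $k_K$ have the same sign, and by Lemma \ref{translate} so do all the $k_e$. By \eqref{under}, $\delta$ is constant. Thus $\sigma$ and $\sigma'$ are the two constant states.

Each state circle now bounds a face, so it is null-homotopic below the diagram. Each piece is $\pi_1$-injective in its surface, which is $\pi_1$-injective in $M$. Hence every piece is a disk. The region below the diagram is irreducible, so these disks are isotopic to the faces that their boundaries enclose.
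\end{proof}

\section{Right-angled Structure and Totally Geodesic State Surfaces}

To apply Theorem \ref{known} we still need weak primeness. Write $\widetilde F$ for the universal cover of $F$.

\begin{lemma}\label{prime}
If $\pi(L)$ is alternating and both checkerboard surfaces are totally geodesic, then $\pi(L)$ is weakly prime.
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be the checkerboard surfaces. By \eqref{under}, every $k_e$ equals $\pm1$. So $S_*\neq S'_*$, and by Lemma \ref{translate} no face is a bigon.

Take a disk whose boundary crosses the diagram twice, and lift it to $\widetilde F$. Its boundary runs through one shaded face and one white face, and crosses edges $e_1$ and $e_2$ of the lifted diagram. Suppose $e_1=e_2$. The lifted diagram is connected, so one side of the curve contains only a subarc of $e_1$. If $g\geq1$ the lifted diagram is infinite, so that side is the disk, as required.

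Suppose $e_1\neq e_2$. In the checkerboard decomposition \cite{Menasco, HP}, the boundary pattern of $P^-$ is the diagram, and each edge represents the crossing arc at its over end. So a lift of $P^-$ to the universal cover of $M$ has a shaded face and a white face with two sides in common. These faces straighten to convex ideal polygons with at least three sides. Their planes share two distinct geodesics and hence coincide. This gives $S_*=S'_*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\implies(2)$ is Proposition \ref{alternate}.

$(2)\implies(1)$. The checkerboard surfaces are state surfaces for different states, so they are not isotopic by Lemma \ref{parity}.

$(2)\implies(3)$. By the previous step and Proposition \ref{alternate}, the diagram is alternating and has no bigon faces. It is cellular, and it is weakly prime by Lemma \ref{prime}. Theorem \ref{known} gives the pattern $[m,n,m,n]$.

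$(3)\implies(4)$. The diagram lifts to a tiling of $\widetilde F$ that is equivalent to the $[m,n,m,n]$ tiling of $S^2$, $\mathbb E^2$, or $\mathbb H^2$ by regular polygons \cite{EEK, KK}. Two tiles share at most one edge, so the diagram is weakly prime and Theorem \ref{known} applies.

$(4)\implies(2)$ is part of Theorem \ref{known}.

For the last statement, pair any other totally geodesic state surface with a checkerboard surface and apply Proposition \ref{alternate}.
\end{proof}

For layered surfaces, \eqref{under} is not available. We use \eqref{total} instead, together with the outermost arc argument by which Kim finds cutting arcs in non-alternating diagrams \cite{Kim}.

\begin{proof}[Proof of Theorem \ref{layered}]
Let $K$ be the knot, let $S$ and $S'$ be the two surfaces, and let $v$ be the number of crossings. Lemma \ref{parity}, with $K_1=K_2=K$, shows that $\delta$ never vanishes. By Lemma \ref{spread} and connectedness, $Z$ is empty. The $2v$ integers $k_e$ are thus nonzero and have one sign, so $|k_K|\geq 2v$. By \eqref{total}, equality holds and $\sigma,\sigma'$ are the two constant states.

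The longitudes of $S_*$ and $S'_*$ meet in $|k_K|=2v$ points, so $S_*\cap S'_*$ meets the cusp in exactly $2v$ rays. There are no bigons, so the $v$ crossing geodesics are distinct and account for all of these rays. In particular, any geodesic in $S_*\cap S'_*$ that runs out the cusp is a crossing geodesic.

Suppose the diagram is not alternating. All state circles are null-homotopic, so they lift to closed curves in $\widetilde F$. Near each end of each edge, push the two state circles off the edge toward the sides to which they turn. These are opposite sides. Along an alternating edge the two circles stay apart. Along a non-alternating edge they cross the edge and each other once.

Take a lifted $\sigma$-circle $\alpha$ containing a non-alternating edge. The $\sigma'$-circles meet the disk bounded by $\alpha$ in disjoint arcs and circles, including at least one arc. An outermost arc belongs to a $\sigma'$-circle $\beta$ and ends on two distinct edges $e_1,e_2$ of the lifted diagram. The subarc $p$ of $\alpha$ that it cuts off crosses no other edge, so $p$ lies in a face.

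The regions above and below the diagram in $\widetilde F\times I$ are simply connected. Hence $p$ is properly homotopic to the arc from $e_1$ to $e_2$ in the disk capping $\alpha$, and also to the corresponding arc in the disk capping $\beta$. Both disks straighten to convex ideal polygons. So $p$ straightens to a geodesic that lies in $S_*\cap S'_*$ and is a side or a diagonal of each polygon. It must be a crossing geodesic, so it is a side of both.

The two ends of $e_1$ give different rays in the cusp, so this side occurs at the same end of $e_1$ in both polygons. At that end, both $\alpha$ and $\beta$ continue along $e_2$. The smoothings there differ, so $e_2$ has both of its ends at one crossing of the lifted diagram. Then $e_2$ projects to a kink, a contradiction.

Thus the diagram is alternating and the state circles bound faces. A disk on either side with such a boundary is isotopic to the face. So $S$ and $S'$ are the checkerboard surfaces, and Theorem \ref{main} applies.
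\end{proof}

\begin{corollary}\label{sphere}
If any diagram of a hyperbolic link in $S^3$ has two totally geodesic checkerboard surfaces, then it is an alternating diagram on the octahedron, the cuboctahedron, or the icosidodecahedron. In particular, the link is not a knot.
\end{corollary}

\begin{proof}
A kink would bound a monogon face, so its crossing arc would be homotopic into the cusp. That arc is non-separating, hence essential, in the checkerboard surface that does not contain the monogon. This is impossible in a totally geodesic surface. So there are no kinks, and Theorems \ref{main} and \ref{known} apply. The three links have $3$, $4$, and $6$ components.
\end{proof}

\section{Counting Right-angled Links and Knots}

From now on $g\geq 2$. A \emph{map} is a cellularly embedded graph on $F$, up to orientation-preserving homeomorphism. It has \emph{type} $(m,n)$ if all vertices have degree $m$ and all faces have degree $n$.

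In an alternating diagram, shade the faces bounded by the circles of the state $+1$. Placing a vertex in each shaded face and an edge through each crossing gives a map, and the map determines the diagram. A map of type $(m,n)$ on $F$ has $1/m+1/n<1/2$, so its diagram is weakly prime as in the proof of Theorem \ref{main}, and its link is hyperbolic \cite{Aetal, HP}. Thus RGCR diagrams correspond exactly to maps of type $(m,n)$, for ordered pairs $(m,n)$.

\subsection{Links and Maps}

For a lower bound we must know that different maps give different links. We recover the map from the cut locus of $\partial M$, an object also used by Kojima \cite{Kojima}. Related canonical decompositions of these links are found in \cite{FK}.

\begin{prop}\label{unique}
Two RGCR diagrams on $F$ give equivalent links if and only if they give the same map.
\end{prop}

\begin{proof}
Diagrams with the same map clearly give equivalent links. For the converse we use the geometry of $M$ described in \cite[Theorem 4.4]{ACM} and \cite[Section 4]{KK}. The polyhedra $P^+$ and $P^-$ are mirror images. Each is a union of rotationally symmetric truncated pyramids, whose bases are the regular ideal faces and whose truncation faces tile one component of $\partial M$. The sides of each pyramid are perpendicular to its truncation face.

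On each pyramid let $\phi$ be the distance to the truncation face. These functions agree across the sides. By symmetry they also agree across the bases, which are glued by rotations. So $\phi$ is a $1$-Lipschitz function on $M$ that vanishes on $\partial M$, and its value at each point is the length of a path to $\partial M$. Hence $\phi$ is the distance to $\partial M$. A point inside $P^+$ or $P^-$ has a single shortest path to $\partial M$, along the gradient of $\phi$. A point on a face has at least two, one through each polyhedron. The union of the checkerboard surfaces is therefore the cut locus of $\partial M$.

By Mostow--Prasad rigidity, an equivalence of links gives an isometry that preserves orientation, each boundary component, and the meridian slopes. It preserves the cut locus, so it matches the two polyhedra $P^+$ along with their faces and edges. This gives an orientation-preserving homeomorphism of $F$ matching the two $4$-valent graphs.

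It remains to match the crossings. The cross-section of $P^+$ at an ideal vertex is a rectangle, with one corner on each edge at that crossing. The diagonal joining the two edges of the understrand closes up to a meridian, and the other diagonal is not parallel to it. So the isometry takes understrands to understrands.
\end{proof}

\subsection{Counting RGCR Links}

By Proposition \ref{unique}, $R(g)=\sum_{m,n}U_{m,n}$, where $U_{m,n}$ is the number of maps of type $(m,n)$ and genus $g$. We estimate these numbers by the character method that Liebeck and Shalev \cite{LS} and M\"uller and Schlage-Puchta \cite{MSP} developed for Fuchsian groups. The estimate for a single type is an application of their method. We also need a bound that is uniform over all types.

Put $s=g-1$ and $\eta=\frac12-\frac1m-\frac1n$. If a map of type $(m,n)$ has $N$ half-edges, then Euler's formula gives $\eta N=2s$. Such maps correspond to conjugacy classes of transitive triples $(x,y,z)$ in the symmetric group $\mathfrak S_N$ with $xyz=1$, where all cycles of $x$, $y$, $z$ have lengths $2$, $m$, $n$ respectively. Let $H$ be the number of all such triples, transitive or not, divided by $N!$. Write $w_r=r^{N/r}(N/r)!$. The formula of Frobenius gives
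\begin{equation}\label{frob}
H=\frac{N!}{w_2w_mw_n}\sum_\chi\frac{\chi(x)\chi(y)\chi(z)}{\chi(1)},
\end{equation}
where $\chi$ runs over the irreducible characters. We write $\chi_\rho$ for the character of a partition $\rho$, $\rho'$ for the conjugate partition, and $p(N)\leq e^{\pi\sqrt{2N/3}}$ for the number of partitions. We use four known results.
\begin{enumerate}
\item[(a)] If all cycles of $x$ have length $r$, then $|\chi(x)|\leq w_r\,(\chi(1)/N!)^{1/r}$ \cite{FL}.
\item[(b)] For fixed $b\in\mathbb N$ and $t>0$, the sum of $\chi_\rho(1)^{-t}$ over all $\rho$ with $\rho_1,\rho'_1\leq N-b$ is $O(N^{-bt})$ \cite[Proposition 2.5]{LS}.
\item[(c)] Fix a partition $\xi$ of $j$ and let $\rho=(N-j,\xi)$. Then $\chi_\rho$ is a fixed polynomial in the numbers $X_i$ of $i$-cycles, of degree at most $j$ when $X_i$ has weight $i$. Also $\chi_\rho(1)$ has order $N^j$ \cite[Section I.7]{Mac}.
\item[(d)] The $(2,3,7)$ triangle group $\Delta$ has $(r!)^{1/42+o(1)}$ subgroups of index $r$ \cite[Theorem 1.4]{LS}.
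\end{enumerate}
By (a), every term of the sum in \eqref{frob} satisfies
\begin{equation}\label{term}
\frac{|\chi(x)\chi(y)\chi(z)|}{\chi(1)}\leq w_2w_mw_n\,(N!)^{\eta-1}\chi(1)^{-\eta}.
\end{equation}

\begin{lemma}\label{others}
The sum of $U_{m,n}$ over all types other than $(3,7)$ and $(7,3)$ is at most $(48s/e)^{2s}e^{O(\sqrt s)}$.
\end{lemma}

\begin{proof}
A map has at most $N$ automorphisms, so $U_{m,n}\leq NH$. By \eqref{frob} and \eqref{term}, $H\leq p(N)(N!)^\eta$. Since $N!\leq eN(N/e)^N$, we obtain
$$U_{m,n}\leq eN^2p(N)(N/e)^{2s}.$$
The types in question have $\eta\geq 1/24$, so $N\leq48s$. As $m,n\leq N$, there are at most $(48s)^2$ of them.
\end{proof}

\begin{lemma}\label{hurwitz}
Let $E_s=s^{-1}(84s/e)^{2s}$. Then $U_{3,7}=U_{7,3}=\dfrac{1+O(1/s)}{2\pi\sqrt{42}}\,E_s$.
\end{lemma}

\begin{proof}
The first equality is duality of maps. Here $\eta=1/42$ and $N=84s$. Write $H_s$ for $H$.

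We first evaluate \eqref{frob}. The signs of $x$, $y$, $z$ have product $(-1)^{2N+2s}=1$, so conjugate partitions contribute equal terms. The trivial and sign characters contribute $2$ together. If $\rho_1=N-j$ with $1\leq j<105$, then by (c) the term is
$$O\big(N^{\lfloor j/2\rfloor+\lfloor j/3\rfloor+\lfloor j/7\rfloor-j}\big)=O(1/N),$$
because the exponent is a negative integer. There are boundedly many such terms. For the remaining partitions, Stirling's formula bounds the right side of \eqref{term} by $O(N^{3/2})\chi(1)^{-1/42}$. By (b) they contribute $O(N^{3/2-105/42})=O(1/N)$ in total. The sum is therefore $2+O(1/N)$, and Stirling's formula gives
$$H_s=\frac{\sqrt{42}}{2\pi N}\left(\frac Ne\right)^{2s}\big(2+O(1/N)\big)=\frac{1+O(1/s)}{2\pi\sqrt{42}}\,E_s.$$

Next we discard the intransitive triples. Let $h_s$ be the number of transitive triples divided by $N!$. By Euler's formula every orbit has size divisible by $84$. So, with $H_0=1$, the exponential formula gives $sH_s=\sum_{j=1}^s jh_jH_{s-j}$. Hence
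$$0\leq H_s-h_s\leq\sum_{j=1}^{s-1}H_jH_{s-j}.$$
We have $H_j=O(E_j)$, and $j^j(s-j)^{s-j}/s^s\leq\binom sj^{-1}$ implies $E_jE_{s-j}\leq 2\binom sj^{-2}E_s$. It follows that $H_s-h_s=O(E_s/s^2)$.

Finally, $h_s$ counts each map with weight one over the order of its automorphism group. So $U_{3,7}-h_s$ lies between $0$ and the number of maps with a nontrivial automorphism. Such a map is determined by a subgroup of index $N$ in $\Delta$ that is normal, of some prime index $q$, in a subgroup $\Gamma$ of index $N/q$. Since $\Delta$ has two generators, $\Gamma$ is generated by $N/q+1$ elements. It therefore has at most $q^{N/q+1}\leq Ne^N$ normal subgroups of index $q$. By (d), the number of these maps is at most
$$N^2e^N\big((N/2)!\big)^{1/42+o(1)}=s^{s+o(s)}.$$
This is $O(E_s/s)$, since $E_s=s^{2s+o(s)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
The types $(3,7)$ and $(7,3)$ are those of the $[3,7,3,7]$ tiling. By Lemma \ref{hurwitz} they contribute $(1+O(1/s))E_s/(\pi\sqrt{42})$. By Lemma \ref{others}, all other types together contribute at most $(4/7)^{2s}e^{O(\sqrt s)}E_s$.
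\end{proof}

\subsection{Right-angled Knots}

The link of a map is the boundary of its shaded checkerboard surface, which has a disk for each vertex and a half-twisted band for each edge. Call a map \emph{good} if it has one vertex, one face, and its link is a knot. A good map of genus $h\geq2$ has $2h$ edges and type $(4h,4h)$, so its knot is RGCR.

\begin{lemma}\label{extend}
There is a constant $a>0$ such that, for every good map of genus $h\geq2$, there are at least $ah^4$ ways to add a first and a second edge and obtain a good map of genus $h+1$.
\end{lemma}

\begin{proof}
Consider any one-vertex map whose link is a knot, and orient the knot. The \emph{corners} of the map are the arcs of the boundary of the vertex disk between consecutive bands. Call a corner positive if the knot runs along it counterclockwise, and negative otherwise. Passing along a half-twisted band reverses the sign, so exactly half of the corners are positive. A new half-twisted band between two corners of the same sign is incompatible with the orientation of the knot, so the new boundary is again a knot.

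Start with a good map, which has $\ell=4h$ corners. Add an edge between two positive corners at distance $d$ along the face, where $0<d<\ell/2$. The link is still a knot, and the face splits into faces with $d+1$ and $\ell-d+1$ corners. Recompute the signs for the new knot. At least $(d+1)/2$ corners of the smaller face share a sign. There are $\ell/2+1$ corners of that sign in all, so at least $\ell/2-d$ of them lie in the larger face. A second edge between corners of this sign, one in each face, merges the faces and keeps the link a knot. Thus there are at least $\frac12(d+1)(\ell/2-d)>0$ choices of second edge that give a good map.

There are $\ell/2\geq4$ positive corners, so a first edge can always be chosen. Moreover, each positive corner has at least $3\ell/10-2$ positive corners at distance between $\ell/20$ and $9\ell/20$ from it. Each such pair allows at least $\ell^2/800$ second edges. The number of choices is therefore positive for every $h\geq2$, and is at least a fixed multiple of $h^4$ for large $h$.
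\end{proof}

\begin{proof}[Proof of Theorem \ref{knots}]
The one-vertex map whose edges occur around the vertex in the order $1,2,1,3,2,4,3,4$ is good of genus $2$, as one checks by tracing its face and its link. Like the knot in \cite{KK}, it comes from the tiling by right-angled octagons. Lemma \ref{extend} then gives a good map in every genus $g\geq2$.

To count them, mark a half-edge of the initial map and number the edges as they are added. Different sequences of choices give different marked and numbered maps. A good map of genus $g$ has at most $4g$ markings and $(2g)!$ numberings. So the number of good maps of genus $g$ is at least
$$\frac{1}{4g\,(2g)!}\prod_{h=2}^{g-1}ah^4=g^{2g}e^{O(g)}.$$
Their knots are pairwise inequivalent by Proposition \ref{unique}. Theorem \ref{count} gives the matching upper bound.
\end{proof}

\end{document}
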